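# A 1.802-Competitive Algorithm for Scheduling Requests with Time-Dependent Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *weighted online request server matching problem* (wORSM), requests reach a server over time. Each request announces, for every coming time slot, the weight collected by serving it in that slot. The server handles one request per slot and must decide without seeing later arrivals. The model contains packet scheduling with deadlines, as well as edge-weighted windowed matching between buyers and sellers. Since Riedel introduced it in 1999, the optimal deterministic competitive ratio has been known to lie between the golden ratio $\phi\approx1.618$ and $2$, and it has been open whether $2$ can be beaten.

We show that it can, by giving a deterministic algorithm with competitive ratio $2\cos(\pi/7)<1.802$. For instances in which each request has positive weight in at most two slots, we show that the optimal ratio is exactly $\phi$.

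## 1 Introduction

In wORSM, time is divided into slots, and a server can serve one request in each of them. A request $p$ arrives at time $r_p$ and reveals a weight $w_{p\tau}\ge0$ for every slot $\tau\ge r_p$. These weights are arbitrary. They may vanish after a deadline, decay, grow, or be positive only on a scattered set of slots. The server wants to maximize the total weight collected. Offline, this is the maximum-weight bipartite matching problem.

Online, each slot has to be assigned before later requests are known. The natural policy computes a maximum-weight matching of the pending requests to the remaining slots and follows it for one step. This policy is $2$-competitive, and no deterministic algorithm is better than $\phi$-competitive [14, 1]. To our knowledge, no deterministic ratio below $2$ has been shown since the problem was posed.

We give a deterministic algorithm, PlanToll, with ratio $c=2\cos(\pi/7)\approx1.8019$. This settles whether $2$ is optimal. It does not determine the optimal ratio, which now lies in $[\phi,c]$.

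Our starting point is the $\phi$-competitive packet scheduling algorithm of Veselý, Chrobak, Jeż and Sgall [18]. They weigh the immediate profit against the damage done to the optimal *plan*, and they force the marginal value of each slot never to decrease. Section 3 extends these notions to arbitrary weights. The extension alone is not enough, because their analysis depends on the nested structure of deadlines. In place of that structure, our algorithm (Section 4) puts a *toll* on requests that it keeps waiting, which lowers their weights in all later plans. The analysis (Section 5) builds a feasible dual solution and pays for it with a potential function.

**Past work.** Riedel [14] showed that the optimal deterministic ratio is $3/2$ when all weights are $0$ or $1$, and proved the bounds $\phi$ and $2$ for general weights. Ashlagi et al. [1] reached the same model from ride sharing, under the name of *constrained bipartite* graphs. They obtained the same two deterministic bounds and a randomized lower bound of $5/4$.

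Packet scheduling with deadlines is the case where $w_{p\tau}$ is constant up to a deadline and zero afterwards. There, the initial bounds were also $\phi$ and $2$ [10, 11]. The upper bound was lowered to $1.939$ [4], $1.854$ [13], $1.828$ [5], and finally $\phi$ [18]. Gafni and Yaish [9] studied packets whose weights decay at a common geometric rate, and found the optimal ratio for discount factors up to about $0.77$. None of these results allows general weights.

Any algorithm for edge-weighted online matching with free disposal [8] also applies to wORSM, by committing each request to one slot on arrival. Randomized algorithms of this kind beat ratio $2$ against an oblivious adversary [6, 2]. The best bound we know of is $5/3$, by Farhadi and Hajiaghayi [7], and we do not improve it. That approach cannot help in the deterministic case, where committing on arrival forces ratio $2$ already on unweighted instances with two slots.

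## 2 Preliminaries

**The online wORSM problem.** The slots are $1,\dots,T$. An instance is a finite set of requests. Request $p$ has a release time $r_p$ and weights $w_{p\tau}\ge0$ for $r_p\le\tau\le T$. A request is *pending* from its release until it is served, even if all its remaining weights are zero.

In step $t$, the requests with $r_p=t$ are revealed with all their weights. The algorithm then either stays idle or serves one pending request $q$ and gains $w_{qt}$. We write $w(\mathrm{ALG})$ for its total gain and $w(\mathrm{OPT})$ for the offline optimum. The algorithm is *$c$-competitive* if $w(\mathrm{OPT})\le c\cdot w(\mathrm{ALG})$ on every instance.

**Useful conventions.** Our algorithm can ignore any future slot in which no released request has positive weight, so it need not know $T$. It also never uses the order of the future slots. Several servers are handled by listing their slots consecutively. The buyer–seller model of [1] is obtained by taking buyers as requests and sellers, in order of departure, as slots.

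We write $B+p$ and $B-p$ for adding and removing one element, and $\vee$ and $\wedge$ for the coordinatewise maximum and minimum of vectors.

**The constant $c$.** The number $c=2\cos(\pi/7)$ is the largest root of $c^3-c^2-2c+1=0$. We use this equation in the form
$$(c-1)(c^2-1)=c. \tag{2.1}$$

## 3 Plans and their Properties

Fix a step $t$. Let $U$ be the set of pending requests and let $S=\{t,\dots,T\}$. Each $p\in U$ has a *toll* $\theta_p\ge0$, chosen by the algorithm. Its *reduced weights* are $v_{p\tau}=w_{p\tau}-\theta_p$, and they may be negative.

**Plans.** For $B\subseteq U$ and $S'\subseteq S$, let $V(B,S')$ be the largest total reduced weight of a matching, possibly empty, between $B$ and $S'$. An *optimal plan* is a matching that attains $V(U,S)$ and uses only edges of positive reduced weight.

The *margin* of a request $p$ and the *price* of a slot $\tau$ are
$$m_p=V(U,S)-V(U-p,S),\qquad \pi_\tau=V(U,S)-V(U,S-\tau).$$
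Both are non-negative. For packets with deadlines and no tolls, $\pi_\tau$ is the quantity $\mathsf{minwt}(\tau)$ of [18], and $m_p$ plays the role of the weight difference between a packet and its substitute.

The next two lemmas are classical facts about assignment problems [16, 17, 12]. We prove them in Appendix A for completeness.

**Lemma 3.1.** *For every $B\subseteq U$:*

*(a) $V(B,S)-V(B-p,S)\ge m_p$ for all $p\in B$;*

*(b) $V(B,S)-V(B,S-\tau)\le\pi_\tau$ for all $\tau\in S$.*

**The dual of a plan.** For $x\in\mathbb R_{\ge0}^S$, define
$$f_p(x)=\max\big(\{0\}\cup\{v_{p\tau}-x_\tau:\tau\in S\}\big),\qquad h(x)=\sum_{\tau\in S}x_\tau+\sum_{p\in U}f_p(x).$$
The duality theorem for maximum-weight bipartite matching (see [15, Chapter 17]) states that
$$\min_{x\ge0}h(x)=V(U,S). \tag{3.1}$$

**Lemma 3.2.** *(a) $h(x\vee x')+h(x\wedge x')\le h(x)+h(x')$ for all $x,x'\ge0$.*

*(b) $h(\pi)=V(U,S)$.*

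**Raising a toll.** A toll increase has a simple effect as long as it does not exceed the margin.

**Lemma 3.3.** *Suppose that $\theta_p$ is increased by $\eta$, where $0\le\eta\le m_p$. Then $V(B,S)$ decreases by exactly $\eta$ for every $B\subseteq U$ containing $p$. Moreover, $m_q+\theta_q$ is unchanged for every $q\in U$, and no price increases.*

*Proof.* Matchings that cover $p$ lose $\eta$, and the others keep their weight. So for $B\ni p$, the new value of $V(B,S)$ is $\max\{V(B-p,S),\,V(B,S)-\eta\}$. By Lemma 3.1(a), this equals $V(B,S)-\eta$.

In particular, $m_p$ drops by $\eta$. For $q\ne p$, both $U$ and $U-q$ contain $p$, so $m_q$ is unchanged. Finally, $V(U,S)$ drops by $\eta$ and $V(U,S-\tau)$ drops by at most $\eta$, so $\pi_\tau$ does not increase. ∎

## 4 Online Algorithm

**Intuitions.** Take a single request with weight $a<1$ now and weight $1$ in a later slot. If we serve it now, the instance may end, and the ratio is $1/a$. If we wait, the adversary may serve it now and then release a second request of weight $1$ for the later slot, and the ratio is $1+a$. Waiting thus creates a debt, to be repaid from the later slot. Balancing the two outcomes gives the lower bound $\phi$.

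In a larger instance, these weights should be measured relative to the prices of the slots. Prices can fall when a request is served, which would invalidate the accounting of earlier decisions. Following the slot-monotonicity principle of [18], we therefore keep a *floor* $z_\tau$ for each slot, which records its highest price so far.

General weights bring a further difficulty. A request with a large debt can be pushed by a newcomer into an earlier slot where it is worth almost nothing. The plan serves it there, and its debt is left to the newcomer, which may need to run up a debt of its own. Appendix B gives a concrete instance. Tolls prevent this. A request may carry a debt of $c\theta_p$ only if its weights in the plan are lowered by $\theta_p$. Whenever the plan serves it, the true gain then exceeds the planned gain by $\theta_p$, and $c$ times this excess repays the debt.

**The algorithm.** All floors start at $0$, and each request has toll $0$ when it is released. Margins, prices and plans always refer to the current tolls. Ties are broken by any fixed rule.

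> **Algorithm PlanToll** (step $t$, after the arrivals)
>
> 1. For each $\tau\in S$, set $z_\tau\leftarrow\max\{z_\tau,\pi_\tau\}$.
> 2. For each $p\in U$ in turn, set
> $$\theta_p\leftarrow\max\Big\{\theta_p,\ \min\Big\{\frac{w_{pt}-z_t}{c},\ \frac{m_p+\theta_p}{c^2}\Big\}\Big\}.$$
> 3. For each $p\in U$, let its *bid* be $b_p=w_{pt}-c\,\theta_p$.
> 4. If some bid exceeds $z_t$, serve a request with the largest bid. (*Leap step.*)
> 5. Otherwise, compute an optimal plan and serve the request it assigns to slot $t$, if there is one. (*Ordinary step.*)

A step requires $O(|U|+|S|)$ maximum-weight matching computations.

**Monotonicity.** By construction, floors and tolls never decrease. The next lemma collects everything else that we need from lines 1 and 2.

**Lemma 4.1.** *(a) Whenever line 2 strictly increases $\theta_p$, the increase is at most the margin that $p$ had before it. Immediately after the increase,*
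$$c\,\theta_p\le w_{pt}-z_t\qquad\text{and}\qquad c\,\theta_p\le(c-1)\,m_p.$$

*(b) After line 2, we have $\pi_t\le z_t$, and every $p$ with $b_p>z_t$ satisfies $m_p+\theta_p\le c^2\theta_p$.*

*Proof.* (a) The new toll is at most $(m_p+\theta_p)/c^2\le m_p+\theta_p$, evaluated before the increase. So the increase is at most $m_p$, and by Lemma 3.3 it preserves $m_p+\theta_p$. The new toll equals the minimum in line 2. This gives the first inequality, and also $(c^2-1)\theta_p\le m_p$ for the new values. Multiplying the latter by $c-1$ and using (2.1) gives the second inequality.

(b) Line 1 ensures that $\pi_t\le z_t$. By (a) and Lemma 3.3, line 2 increases no price and preserves all the sums $m_p+\theta_p$. Hence, after line 2, we still have $\pi_t\le z_t$, and every $p\in U$ satisfies
$$\theta_p\ge\min\{(w_{pt}-z_t)/c,\ (m_p+\theta_p)/c^2\}.$$
If $b_p>z_t$, then $\theta_p$ is smaller than the first term, so it is at least the second. ∎

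**Tight examples.** Two instances with two slots show that the ratio of PlanToll is no better than $c$, and explain the value of $c$. Let $\epsilon>0$ be small.

In the first instance, there is one request, with weights $(1/c+\epsilon,\,1)$. It gets toll $1/c^2$ and bids $\epsilon>0=z_1$, so it is served at once. The ratio tends to $c$ as $\epsilon\to0$.

In the second instance, the request has weights $(1/c,\,1)$. It gets the same toll, bids $0$, and waits. In step 2, a request of weight $1-1/c^2+\epsilon$ arrives, and the algorithm serves this new request in an ordinary step. The optimum serves both requests. The ratio tends to $1+c/(c^2-1)$, which equals $c$ by (2.1).

**Comparison to previous algorithms.** With zero tolls and no leap steps, PlanToll is the $2$-competitive policy of [14, 1], whose analysis in [1] already uses non-decreasing dual prices. From [18] we take the trade-off between current weight and loss in the plan, the enforced monotonicity of slot values, and the use of a backup plan as security for debts. The names of the two step types are also theirs. In [18], monotonicity is enforced by raising weights and moving deadlines. Here it is recorded in the floors and paid for through a duality gap. The tolls are new, and they are what makes it possible to drop all structural assumptions on the weights.

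## 5 Competitive Analysis

Fix an instance. As in the online primal–dual method [3], we bound $w(\mathrm{OPT})$ by a feasible dual solution. We then use a potential function to charge this solution to the gains of the algorithm.

### 5.1 Dual Variables

The following definitions use the values in force after line 3 of step $t$. Let
$$\zeta_t=\max\big(\{z_t\}\cup\{b_p:p\in U\}\big).$$
If a request $q$ is served in step $t$, let
$$y_q=\max\{c\,\theta_q,\ \theta_q+f_q(z)\},$$
where $z=(z_\tau)_{\tau\in S}$. For a request $p$ that is never served, let $y_p$ be $c$ times its final toll. All these numbers are non-negative.

**Claim 5.1.** $w(\mathrm{OPT})\le\sum_t\zeta_t+\sum_p y_p$.

*Proof.* It suffices to show that $w_{pt}\le\zeta_t+y_p$ whenever $t\ge r_p$, and to sum over the edges of OPT.

Suppose that $p$ is pending in step $t$. Then $w_{pt}=b_p+c\,\theta_p$, with the values of that step. We have $b_p\le\zeta_t$, and $c\,\theta_p\le y_p$ because tolls never decrease.

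Otherwise, $p$ was served in a step $s<t$. With the values of step $s$, the definition of $f_p$ gives $w_{pt}\le\theta_p+f_p(z)+z_t\le y_p+z_t$. Floors never decrease, so this value of $z_t$ is at most $\zeta_t$. ∎

### 5.2 Backup Plans and the Potential Function

The potential measures the part of the dual cost for which the algorithm has to hold a reserve. It is $\Psi=G+D$, where
$$G=h(z)-V(U,S),\qquad D=\max_{B\subseteq U}\Big(c\sum_{p\in B}\theta_p-(c-1)\,V(B,S)\Big).$$

The *gap* $G$ is the cost of using the floors in place of an optimal dual solution for the plan.

The term $D$ is the *unsecured debt*. A set $B$ of pending requests owes $c\sum_{p\in B}\theta_p$. Its security is $c-1$ times the value of a backup plan made from $B$ alone. Because we maximize over all $B$, removing a request from $U$ never increases $D$.

### 5.3 Overview of the Analysis

Let $\widetilde\Psi^t$ be the potential before the arrivals of step $t$, and let $\Psi^t$ be the potential after line 2 of that step.

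**Initial and final state.** At the start, $U$ is empty and $z=0$, so $\widetilde\Psi^1=0$. After step $T$, the set $S$ is empty, so $G=0$ and
$$\widetilde\Psi^{T+1}=c\sum_{p\in U}\theta_p=\sum_{p\text{ never served}}y_p. \tag{5.1}$$

**Amortized analysis.** In Section 5.4 we prove the *arrival inequality*
$$\Psi^t\le\widetilde\Psi^t. \tag{5.2}$$
In Section 5.5 we prove the *service inequality*
$$\zeta_t+y_q+\widetilde\Psi^{t+1}-\Psi^t\le c\,w_{qt}, \tag{5.3}$$
where $q$ is the request served in step $t$. If the algorithm is idle, $y_q$ and $w_{qt}$ are read as $0$. These two inequalities imply the main result.

**Theorem 5.2.** *Algorithm PlanToll is $2\cos(\pi/7)$-competitive for wORSM.*

*Proof.* By (5.2), we may replace $\Psi^t$ by $\widetilde\Psi^t$ in (5.3). Summing over all steps gives
$$\sum_t\zeta_t+\sum_{q\text{ served}}y_q+\widetilde\Psi^{T+1}\le c\cdot w(\mathrm{ALG}).$$
By (5.1) and Claim 5.1, the left-hand side is at least $w(\mathrm{OPT})$. ∎

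### 5.4 Request Arrivals

To prove (5.2), we first treat the arrivals together with line 1, and then each toll increase in line 2.

**New requests and floors.** A new request has toll $0$, and adding it to a set $B$ cannot decrease $V(B,S)$. So the arrivals do not change $D$. Neither does line 1, since $D$ does not depend on the floors.

Let $U$, $h$ and $z$ refer to the state before the arrivals. Let $h'$ be the dual function and $\pi$ the price vector after the arrivals. By Lemma 3.2(b), the gap after line 1 is $h'(z\vee\pi)-h'(\pi)$. We have
$$
\begin{aligned}
h'(z\vee\pi)-h'(\pi)&\le h(z\vee\pi)-h(\pi)\\
&\le h(z)-h(z\wedge\pi)\\
&\le h(z)-V(U,S).
\end{aligned}
$$
The first inequality holds because $h'-h$ is the sum of the functions $f_p$ of the new requests, each of which is non-increasing. The second is Lemma 3.2(a), and the third follows from (3.1). The last expression is the old gap, so $G$ does not increase.

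**Tolls.** Suppose that line 2 increases $\theta_p$ by $\eta>0$. By Lemmas 4.1(a) and 3.3, $V(U,S)$ drops by $\eta$. After the increase, Lemma 4.1(a) gives $v_{pt}-z_t\ge(c-1)\theta_p\ge0$. Thus $f_p(z)=\max_{\tau\in S}(v_{p\tau}-z_\tau)$ both before and after the increase, and $f_p(z)$ also drops by exactly $\eta$. So $G$ is unchanged.

In the definition of $D$, the expression for a set that does not contain $p$ is unchanged. For $B\ni p$, the new expression for $B$ minus that for $B-p$ is
$$c\,\theta_p-(c-1)\big(V(B,S)-V(B-p,S)\big)\le c\,\theta_p-(c-1)\,m_p\le0,$$
by Lemmas 3.1(a) and 4.1(a), with all values taken after the increase. So $D$ does not increase. This proves (5.2).

### 5.5 Serving a Request

In this section, all values are those after line 3 of step $t$. Let $\Delta G$ and $\Delta D$ be the changes caused by removing slot $t$ from $S$ and the served request $q$ from $U$, so that $\widetilde\Psi^{t+1}-\Psi^t=\Delta G+\Delta D$.

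The value $h(z)$ loses the terms $z_t$ and $f_q(z)$, and no other term increases. Hence
$$\Delta G\le-z_t-f_q(z)+V(U,S)-V(U-q,S-t). \tag{5.4}$$
If no request is served, the same argument gives $\Delta G\le-z_t+\pi_t$.

By Lemma 3.1(b), removing slot $t$ lowers each $V(B,S)$ by at most $\pi_t$. Removing $q$ only shrinks the family of sets $B$. Hence, in all cases,
$$\Delta D\le(c-1)\,\pi_t. \tag{5.5}$$

#### 5.5.1 Ordinary Step

No bid exceeds $z_t$, so $\zeta_t=z_t$.

*Case O.1: the plan leaves slot $t$ empty.* Then $\pi_t=0$, and $\zeta_t+\Delta G+\Delta D\le z_t-z_t=0$, as required.

*Case O.2: the plan assigns $q$ to slot $t$.* By the optimality of the plan,
$$V(U,S)-V(U-q,S-t)=v_{qt}.$$
Since $V(U,S-t)\ge V(U-q,S-t)$, this also gives $\pi_t\le v_{qt}$. Using $y_q\le c\,\theta_q+f_q(z)$ together with (5.4) and (5.5), we obtain
$$
\begin{aligned}
\zeta_t+y_q+\Delta G+\Delta D
&\le z_t+\big(c\,\theta_q+f_q(z)\big)+\big(v_{qt}-z_t-f_q(z)\big)+(c-1)\,v_{qt}\\
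&=c\,(\theta_q+v_{qt})=c\,w_{qt}.
\end{aligned}
$$

#### 5.5.2 Leap Step

Now $\zeta_t=b_q>z_t$. By Lemma 4.1(b),
$$\pi_t\le z_t<b_q\qquad\text{and}\qquad m_q+\theta_q\le c^2\theta_q. \tag{5.6}$$
We also have $\theta_q+f_q(z)\ge w_{qt}-z_t>c\,\theta_q$, so $y_q=\theta_q+f_q(z)$. Lemma 3.1(b), applied to $B=U-q$, gives
$$V(U,S)-V(U-q,S-t)=m_q+V(U-q,S)-V(U-q,S-t)\le m_q+\pi_t.$$
Combining these facts with (5.4) and (5.5), and then applying (5.6), we get
$$
\begin{aligned}
\zeta_t+y_q+\Delta G+\Delta D
&\le b_q+\big(\theta_q+f_q(z)\big)+\big(m_q+\pi_t-z_t-f_q(z)\big)+(c-1)\,\pi_t\\
&=b_q+(m_q+\theta_q)+(\pi_t-z_t)+(c-1)\,\pi_t\\
&\le b_q+c^2\theta_q+(c-1)\,b_q\\
&=c\,(b_q+c\,\theta_q)=c\,w_{qt}.
\end{aligned}
$$
Thus (5.3) holds in every step, and the proof of Theorem 5.2 is complete.

## 6 Final Comments

The optimal deterministic ratio for wORSM is strictly below $2$, and the main remaining question is whether it equals $\phi$. Our algorithm gives something away by making every request repay its whole debt when it is served, even if the slot it uses could cover part of that debt. Appendix B removes this loss for requests with two slots. We do not know how to remove it in general.

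The randomized ratio against an oblivious adversary lies between $5/4$ [1] and $5/3$ [7]. The upper bound commits every request on arrival, so it may be possible to improve it by combining randomization with plans.

## A Appendix: Properties of Optimal Plans

*Proof of Lemma 3.1.* (a) Let $M$ attain $V(U,S)$ and let $N$ attain $V(B-p,S)$. Since $N$ does not cover $p$, the component of $M\cup N$ containing $p$ is a path starting at $p$, possibly with no edges. Walking from $p$, we enter every other request on this path by an edge of $N$. So all requests on the path belong to $B$.

Exchange the edges of $M$ and $N$ along the path. This turns $M$ into a matching that avoids $p$, and $N$ into a matching that uses only requests from $B$. The sum of their weights is preserved, so
$$V(U-p,S)+V(B,S)\ge V(U,S)+V(B-p,S).$$

(b) Let $M$ attain $V(B,S)$ and let $N$ attain $V(U,S-\tau)$. The component of $M\cup N$ containing $\tau$ is a path starting at $\tau$. Every request on it is entered by an edge of $M$, and so belongs to $B$. Exchanging edges along the path turns $M$ into a matching between $B$ and $S-\tau$, and $N$ into a matching between $U$ and $S$. Hence
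$$V(B,S-\tau)+V(U,S)\ge V(B,S)+V(U,S-\tau).$$
∎

*Proof of Lemma 3.2.* (a) For each $p$, we have $f_p(x\wedge x')=\max\{f_p(x),f_p(x')\}$ and $f_p(x\vee x')\le\min\{f_p(x),f_p(x')\}$. So each $f_p$ satisfies the inequality. The linear part of $h$ satisfies it with equality.

(b) Every minimizer $x$ of $h$ satisfies $x\le\pi$. Indeed, restricting $x$ to $S-\tau$ and applying (3.1) to that set of slots gives $V(U,S-\tau)\le h(x)-x_\tau=V(U,S)-x_\tau$.

Now fix $\tau$, and add an auxiliary request with reduced weight $\pi_\tau$ in slot $\tau$ and $0$ elsewhere. The optimal value is still $V(U,S)$, since a matching that puts this request in slot $\tau$ has weight at most $\pi_\tau+V(U,S-\tau)=V(U,S)$. By (3.1) for the enlarged set of requests, some $x\ge0$ satisfies
$$h(x)+\max\{0,\pi_\tau-x_\tau\}=V(U,S).$$
As $h(x)\ge V(U,S)$, this $x$ minimizes $h$ and has $x_\tau\ge\pi_\tau$.

By (a), the minimizers of $h$ are closed under $\vee$. The coordinatewise maximum of the vectors found for all $\tau$ is therefore a minimizer that is at least $\pi$, and so it equals $\pi$. ∎

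## B Appendix: A Simpler Variant of Algorithm PlanToll

The variant in this appendix records debts but charges no tolls, so that $v=w$ throughout. Each request has a debt $a_p$, initially $0$. In step $t$, the variant executes line 1 and then computes
$$a'_p=\begin{cases}\max\{a_p,\ m_p/\phi\}&\text{if }w_{pt}>0,\\ a_p&\text{otherwise.}\end{cases}$$
It executes lines 4 and 5 with the bids $b_p=w_{pt}-a'_p$. Each $a_p$ is replaced by $a'_p$, except that a request served in an ordinary step keeps its old debt.

**Theorem B.1.** *On instances in which every request has positive weight in at most two slots, this variant is $\phi$-competitive, and no deterministic algorithm has a smaller ratio.*

*Proof.* The lower bound is the known instance [14, 1] described at the start of Section 4, with $a=1/\phi$.

For the upper bound, we follow Section 5 with $\phi$ in place of $c$, using $\phi-1=1/\phi$. We keep the definitions of $G$ and $\zeta_t$, and let
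$$D=\max_{B\subseteq U}\Big(\sum_{p\in B}a_p-V(B,S)/\phi\Big).$$
Set $y_q=f_q(z)$ if $q$ is served in a leap step, and $y_q=a_q+f_q(z)$ if it is served in an ordinary step. If $q$ is never served, let $y_q$ be its final debt.

In a leap step, $f_q(z)\ge w_{qt}-z_t>a'_q$. So $y_p$ is at least the final debt of $p$ in all cases. If $p$ is served in step $t$ or earlier, then $w_{pt}\le\zeta_t+y_p$ by the definition of $f_p$ and the monotonicity of floors. Otherwise, $w_{pt}=b_p+a'_p\le\zeta_t+y_p$. Thus Claim 5.1 holds, and the final potential again equals the sum of $y_p$ over the unserved requests.

The arrivals and line 1 do not increase the potential, exactly as in Section 5.4. We account for the debt updates next, before slot $t$ is removed. They do not affect $G$. They do not increase $D$ either: after $a_p$ is raised to $m_p/\phi$, Lemma 3.1(a) shows that the expression for any $B\ni p$ is at most that for $B-p$. This gives (5.2).

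Bounds (5.4) and (5.5) and Case O.1 carry over unchanged. In a leap step, $w_{qt}>0$, so $m_q\le\phi\,a'_q$. The calculation of Section 5.5.2 then bounds the left-hand side of (5.3) by $\phi\,b_q+m_q\le\phi\,w_{qt}$.

It remains to consider an ordinary step that serves a request $q$. Here $\pi_t\le w_{qt}$, and (5.4) gives $\zeta_t+y_q+\Delta G\le a_q+w_{qt}$. So it suffices to show that
$$a_q+\Delta D\le w_{qt}/\phi. \tag{B.1}$$
If $a_q=0$, this follows from (5.5). Otherwise, $q$ had positive weight in an earlier slot. Since also $w_{qt}>0$, it has no positive weight after slot $t$. Therefore, for every $B\subseteq U-q$,
$$V(B+q,S)=\max\{V(B,S),\ V(B,S-t)+w_{qt}\}=V(B,S-t)+w_{qt},$$
where the last equality uses Lemma 3.1(b) and $\pi_t\le w_{qt}$. So the new expression for $B$ equals the old expression for $B+q$ plus $w_{qt}/\phi-a_q$. This proves (B.1), and summing over all steps as in Theorem 5.2 finishes the proof. ∎

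**Instance with ratio above $c$.** The variant fails once a request has three slots of positive weight. Consider the following instance, with $\epsilon>0$ small.

| request | release time | slot 1 | slot 2 | slot 3 | slot 4 |
|---|---|---|---|---|---|
| $p$ | 1 | $1/\phi$ | $\epsilon$ | $0$ | $1$ |
| $q$ | 2 | – | $0$ | $\phi$ | $\phi^2$ |
| $s$ | 4 | – | – | – | $\phi^2$ |

In step 1, $p$ bids $0$ and is planned for slot 4, so the variant is idle. In step 2, no bid is positive. The optimal plan puts $p$ in slot 2 and $q$ in slot 4, so $p$ is served for a gain of $\epsilon$. In step 3, $q$ has margin $\phi^2$, bids $0$, and waits. In step 4, only one of $q$ and $s$ can be served.

The variant gains $\phi^2+\epsilon$, while the optimum is $1/\phi+\phi+\phi^2=3\phi$. The ratio tends to $3/\phi\approx1.854$, which exceeds $c$. On the same instance, PlanToll gives $p$ the toll $1/c^2$ in step 1, which rules out serving it in slot 2 for any $\epsilon<1/c^2$; in fact its bid $1/\phi-1/c$ is positive, so it is served in step 1.
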